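\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bignorm}[1]{\bigl\lVert#1\bigr\rVert}
\newcommand{\Bigabs}[1]{\Bigl\lvert#1\Bigr\rvert}
\newcommand{\Bignorm}[1]{\Bigl\lVert#1\Bigr\rVert}
\newcommand{\biggnorm}[1]{\biggl\lVert#1\biggr\rVert}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\newcommand{\goeso}{\xrightarrow{\mathrm{o}}}
\newcommand{\goesso}{\xrightarrow{\sigma\mathrm{o}}}
\newcommand{\goesu}{\xrightarrow{\mathrm{u}}}
\DeclareMathOperator{\Span}{span}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The bibasis theorem]{A short proof\\ of the bibasis theorem}
\author{Claude}
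\date{Autonomous unpublished manuscript}

\begin{abstract}
  A Schauder basic sequence in a Banach lattice is called bibasic when
  its norm convergent expansions converge in order as well. The
  bibasis theorem of M.A.~Taylor and V.G.~Troitsky describes these
  sequences in six equivalent ways, among them uniform convergence of
  the expansions and a maximal inequality.

  We give a short proof of this theorem for arbitrary Schauder
  decompositions in arbitrary Banach lattices. The maximal inequality
  expresses the uniform boundedness of a sequence of linear
  operators. It implies that a finite supremum of moduli of remainders
  of an expansion has, up to a constant, the norm of the largest of
  them. Sorting the remainders by size then gives uniform convergence
  without passing to any subsequence. It also gives a rate: for every
  $x$ there is a vector $e$ such that
  $\abs{x-P_nx}\le\norm{x-P_nx}^{1/2}e$ for all~$n$.
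\end{abstract}

\maketitle

\section{Preliminaries}\label{sec:prelim}

\subsection*{Decompositions and their projections}
Let $(X_k)$ be a sequence of closed non-zero subspaces of a Banach
space, and denote the closed subspace they generate by~$[X_k]$. One
calls $(X_k)$ a \term{Schauder decomposition} of $[X_k]$ if each
$x\in[X_k]$ is the sum of exactly one norm convergent series
$\sum_{k=1}^\infty x_k$ with $x_k\in X_k$. The linear maps
$P_nx=\sum_{k=1}^nx_k$ are its \term{canonical projections}, and we
call the vectors $x-P_nx$ the \term{remainders} of~$x$. Schauder basic
sequences correspond to decompositions into one-dimensional subspaces.

We will use two textbook facts. The first is that each $P_n$ is
bounded; see \cite[1.g]{LT} or \cite[\S15]{Singer}. The second is the
uniform boundedness principle: a pointwise bounded family of bounded
linear operators from a Banach space to a normed space is bounded in
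operator norm.

\subsection*{Convergence in a Banach lattice}
Let $(z_n)$ be a sequence in a Banach lattice~$X$, and let $z\in X$.
As in~\cite{TT}, we consider three modes of convergence:
\begin{itemize}
\item \term{uniform}, $z_n\goesu z$: for some $e\in X_+$, called a
  \term{regulator}, and every $\varepsilon>0$, we have
  $\abs{z_n-z}\le\varepsilon e$ for all large~$n$;
\item \term{$\sigma$-order}, $z_n\goesso z$: for some sequence
  $u_n\downarrow0$, we have $\abs{z_n-z}\le u_n$ for all~$n$;
\item \term{order}, $z_n\goeso z$: for some net $u_\gamma\downarrow0$
  and every~$\gamma$, we have $\abs{z_n-z}\le u_\gamma$ for all
  large~$n$.
\end{itemize}
Each mode implies the next. Indeed, if $z_n\goesu z$ then, after
adding finitely many of the vectors $\abs{z_n-z}$ to the regulator, we
have $\abs{z_n-z}\le\varepsilon_ne$ for all $n$ and some scalars
$\varepsilon_n\downarrow0$, and we may take $u_n=\varepsilon_ne$. The
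second implication holds because a sequence is a net. Furthermore, an
order convergent sequence has an order bounded tail, so it is order
bounded. Finally, if $\abs{z_n}\le u$ for all $n$ then
$\bignorm{\bigvee_{n=1}^m\abs{z_n}}\le\norm{u}$ for all~$m$.

\section{The bibasis theorem}

Our subject is the following result. Its first six conditions are
those of \cite[Theorem~2.1]{TT}; the seventh comes from the present
proof.

\begin{theorem}\label{bib}
  Suppose that $X$ is a Banach lattice and $(x_k)$ is a Schauder basic
  sequence in $X$ with canonical projections~$P_n$. TFAE:
  \begin{enumerate}
  \item\label{b-u} $P_nx\goesu x$ whenever $x\in[x_k]$;
  \item\label{b-so} $P_nx\goesso x$ whenever $x\in[x_k]$;
  \item\label{b-o} $P_nx\goeso x$ whenever $x\in[x_k]$;
  \item\label{b-ob} $(P_nx)$ is order bounded in $X$ whenever
    $x\in[x_k]$;
  \item\label{b-nb}
    $\sup_m\bignorm{\bigvee_{n=1}^m\abs{P_nx}}<\infty$ whenever
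    $x\in[x_k]$;
  \item\label{b-ineq} For some $M\ge1$, all finite sequences of
    scalars $\alpha_1,\dots,\alpha_m$ satisfy
    \begin{displaymath}
      \biggnorm{\bigvee_{n=1}^m\Bigabs{\sum_{k=1}^n\alpha_kx_k}}
      \le M\Bignorm{\sum_{k=1}^m\alpha_kx_k};
    \end{displaymath}
  \item\label{b-rate} For each $x\in[x_k]$ there is $e\in X_+$ such
    that $\abs{x-P_nx}\le\norm{x-P_nx}^{1/2}e$ for all~$n$.
  \end{enumerate}
\end{theorem}

Sequences with these properties are called \term{bibasic}, and
\eqref{b-ineq} is the \term{bibasis inequality}. We prove the theorem
in Section~\ref{sec:dec} for general decompositions, which costs
nothing extra. First we describe how the argument relates to earlier
work.

\begin{remark}
  Bibasic sequences go back to Gumenchuk, Karlova, and
  Popov~\cite{GKP}. Working in $\sigma$-order continuous Banach
  lattices, they obtained \eqref{b-so}$\Rightarrow$\eqref{b-ineq} and,
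  under further hypotheses, its converse. The equivalence of
  \eqref{b-u}--\eqref{b-ineq} in every Banach lattice is due to Taylor
  and Troitsky~\cite{TT}.

  In~\cite{TT}, the implication
  \eqref{b-nb}$\Rightarrow$\eqref{b-ineq} is proved by a category
  argument for the non-linear maps
  $x\mapsto\bigvee_{n=1}^m\abs{P_nx}$. We observe that
  $\bignorm{\bigvee_{n=1}^m\abs{P_nx}}=\norm{T_mx}$ for a
  \emph{linear} operator~$T_m$, so that the ordinary uniform
  boundedness principle applies.

  The proof of \eqref{b-ineq}$\Rightarrow$\eqref{b-u} in \cite{TT} has
  four stages. A separate lemma provides a uniformly convergent
  subsequence of $(P_nx)$, together with a first regulator. This
  subsequence is thinned out. A second regulator is constructed for
  the oscillation of $(P_nx)$ between the selected indices. Lastly,
  the two estimates are merged. Bern\'a, Freeman, Oikhberg, and Taylor
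  follow the same plan in their analogue of the theorem for greedy
  sums \cite[Theorem~3.3]{BFOT}. Like these authors, we apply the
  maximal inequality to segments of the expansion. However, we use it
  to estimate the remainders themselves, and a single series then
  replaces all four stages.
\end{remark}

\begin{remark}
  The closest precedent for that series is Lemma~2.1 of Avil\'es,
  Rosendal, Taylor, and Tradacete~\cite{ARTT}, which shows that
  uniform convergence is a Borel relation. Their regulator, like ours,
  has the form $\sum_j2^ju_j$, where $u_j$ is a finite supremum with
  norm of order~$4^{-j}$. Their suprema run over the intervals between
  suitably chosen indices. Ours run over the level sets of
  $n\mapsto\norm{x-P_nx}$; this requires no choice of indices and
  yields~\eqref{b-rate}, which we have not seen stated
  elsewhere. Grouping indices by the size of a norm is itself a
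  familiar device in the study of maximal functions; compare~\cite{CK}.

  The general idea that a maximal estimate governs convergence is
  Banach's principle. Dobrick~\cite{Dobrick} has proved a version of
  it for order convergence in Dedekind $\sigma$-complete vector
  lattices with a $\sigma$-Lebesgue topology. Neither hypothesis is
  made in Theorem~\ref{bib}.
\end{remark}

\section{The proof for decompositions}\label{sec:dec}

The next statement is \cite[Theorem~3.1]{TT}, again with a seventh
condition added.

\begin{theorem}\label{dec}
  Suppose that $X$ is a Banach lattice and that subspaces $X_k$ of $X$
  form a Schauder decomposition of $E=[X_k]$, with canonical
  projections~$P_n$. TFAE:
  \begin{enumerate}
  \item\label{d-u} $P_nx\goesu x$ whenever $x\in E$;
  \item\label{d-so} $P_nx\goesso x$ whenever $x\in E$;
  \item\label{d-o} $P_nx\goeso x$ whenever $x\in E$;
  \item\label{d-ob} $(P_nx)$ is order bounded in $X$ whenever
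    $x\in E$;
  \item\label{d-nb}
    $\sup_m\bignorm{\bigvee_{n=1}^m\abs{P_nx}}<\infty$ whenever
    $x\in E$;
  \item\label{d-ineq} For some $M\ge1$, all finite sequences
    $x_1,\dots,x_m$ with $x_k\in X_k$ satisfy
    \begin{displaymath}
      \biggnorm{\bigvee_{n=1}^m\Bigabs{\sum_{k=1}^nx_k}}
      \le M\Bignorm{\sum_{k=1}^mx_k};
    \end{displaymath}
  \item\label{d-rate} For each $x\in E$ there is $e\in X_+$ such that
    $\abs{x-P_nx}\le\norm{x-P_nx}^{1/2}e$ for all~$n$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Since $\norm{x-P_nx}\to0$, we have
  \eqref{d-rate}$\Rightarrow$\eqref{d-u}. The chain
  \eqref{d-u}$\Rightarrow$\eqref{d-so}$\Rightarrow$%
  \eqref{d-o}$\Rightarrow$\eqref{d-ob}$\Rightarrow$\eqref{d-nb}
  was noted in Section~\ref{sec:prelim}.

  \eqref{d-nb}$\Rightarrow$\eqref{d-ineq}: Let $F$ be the space of
  eventually zero sequences $(y_n)$ in~$X$, with the norm
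  $\bignorm{\bigvee_n\abs{y_n}}$. The operators
  \begin{displaymath}
    T_m\colon E\to F,\qquad T_mx=(P_1x,\dots,P_mx,0,0,\dots),
  \end{displaymath}
  are linear, and $\norm{T_m}\le\sum_{n=1}^m\norm{P_n}$. By
  \eqref{d-nb} they are pointwise bounded, so
  $M=\sup_m\norm{T_m}$ is finite. For $x=x_1+\dots+x_m$, the
  inequality $\norm{T_mx}\le M\norm{x}$ is~\eqref{d-ineq}.

  \eqref{d-ineq}$\Rightarrow$\eqref{d-rate}: Let
  $x=\sum_{k=1}^\infty x_k$ with $x_k\in X_k$, and put $r_n=x-P_nx$.
  Let $A\subseteq\mathbb N$ be a finite set with least element $l$ and
  greatest element~$m$. For $n\in A$ we have
  $r_n=r_l-\sum_{k=l+1}^nx_k$. Hence \eqref{d-ineq}, applied to
  $0,\dots,0,x_{l+1},\dots,x_m$, gives
  \begin{equation}\label{AM}\tag{$*$}
    \Bignorm{\bigvee_{n\in A}\abs{r_n}}
    \le\norm{r_l}+M\norm{r_l-r_m}
    \le3M\max_{n\in A}\norm{r_n}.
  \end{equation}
  After scaling~$x$, we may assume that $\norm{r_n}\le1$ for
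  all~$n$. For $j\ge1$, put
  \begin{displaymath}
    A_j=\bigl\{n:4^{-j}<\norm{r_n}\le4^{1-j}\bigr\}
    \qquad\text{and}\qquad
    u_j=\bigvee_{n\in A_j}\abs{r_n}.
  \end{displaymath}
  Here $A_j$ is finite because $\norm{r_n}\to0$, and $u_j=0$ if $A_j$
  is empty. By~\eqref{AM}, $\norm{u_j}\le12M\cdot4^{-j}$, so the
  series $e=\sum_{j=1}^\infty2^ju_j$ converges in~$X$. If $r_n\ne0$
  then $n$ belongs to some~$A_j$, and
  \begin{displaymath}
    \abs{r_n}\le u_j\le2^{-j}e\le\norm{r_n}^{1/2}e.\qedhere
  \end{displaymath}
\end{proof}

Theorem~\ref{bib} is the case $X_k=\Span x_k$.

Inequality \eqref{AM} explains why the theorem holds. In an AM-space,
the identity $\bignorm{\bigvee_{n\in A}\abs{z_n}}=\max_{n\in A}\norm{z_n}$
makes every norm null sequence uniformly null. The bibasis inequality
imposes the same identity, up to a constant, on the remainders of each
vector.

\begin{remark}
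  The appeal to the uniform boundedness principle can be replaced by a
  brief gliding hump argument, of the kind used for greedy sums in
  \cite[Section~3.1]{BFOT}. Under~\eqref{d-nb}, the formula
  $p(x)=\sup_m\bignorm{\bigvee_{n=1}^m\abs{P_nx}}$ defines a seminorm
  on~$E$, and \eqref{d-ineq} says that $p$ is bounded on the finitely
  supported unit vectors. Suppose that it is not. Since
  \begin{displaymath}
    p(y)\le p(y-P_Ny)+\sum_{n=1}^N\norm{P_n}\norm{y}
  \end{displaymath}
  and $I-P_N$ is bounded, $p$ is also unbounded on the finitely
  supported unit vectors of $\ker P_N$, for every~$N$. So there are
  vectors $y_j$ with successive finite supports such that
  $\norm{y_j}\le2^{-j}$ and $p(y_j)\ge j$. Let
  $y=\sum_{j=1}^\infty y_j$. Each $P_ny_j$ is a difference of two
  (possibly empty) partial sums of~$y$. Thus $j\le p(y_j)\le2p(y)$ for
  all~$j$, which is impossible.
\end{remark}

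The exponent $\frac12$ in \eqref{d-rate} may be replaced with any
$\theta\in(0,1)$: take $e=\sum_j4^{\theta j}u_j$ in the proof. This
range cannot be enlarged to include~$1$.

\begin{example}
  \emph{Condition \eqref{d-rate} may fail with exponent~$1$.} The unit
  vector basis of $\ell_1$ satisfies the bibasis inequality with
  $M=1$. For $x=(2^{-k})_{k\ge1}$, the remainder $r_n=x-P_nx$ has norm
  $2^{-n}$, and its $(n+1)$-st coordinate is $2^{-n-1}$. If
  $\abs{r_n}\le\norm{r_n}e$ for all~$n$, then every coordinate of $e$
  after the first is at least~$\frac12$, so $e\notin\ell_1$.
\end{example}

\end{document}
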